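\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Poly}{\ensuremath{\mathsf{P}}}
\newcommand{\Sig}{\ensuremath{\Sigma_2^{\mathsf p}}}
\newcommand{\Co}{\underline{C}}
\newcommand{\Cp}{\overline{C}}

\title{Leadership in Singleton Congestion Games with Monotonic Costs:\\ The Exact Boundary Between Hard and Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider singleton congestion games with monotonic costs in which a leader commits to a mixed strategy and the followers respond with a pure Nash equilibrium. We determine the complexity and the approximability of optimistic and pessimistic Stackelberg equilibria for every number $T$ of distinct action spaces among the followers.

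When $T$ is unbounded, the pessimistic problem was known to be \NP-hard. We prove that it is \Sig-complete, and that it remains \Sig-hard to approximate. When $T$ is fixed, the optimistic problem was known to be easy for $T=1$ and \NP-hard for $T\ge4$. We prove that both problems are \NP-complete for every $T\ge2$, and that the pessimistic one cannot be approximated within any polynomial factor unless $\Poly=\NP$.

In contrast, the optimistic problem has a fully polynomial-time approximation scheme for every fixed $T$. The exponent of its running time is linear in $T$, which is optimal under the Exponential Time Hypothesis. Finally, for $T=1$, a pessimistic equilibrium always exists and can be found in polynomial time. This removes the strict monotonicity assumption of earlier work.
\end{abstract}

\section{Introduction}

A \emph{Stackelberg game} is played in two stages. A \emph{leader} announces a mixed strategy, and the \emph{followers} then play the game induced by the announcement~\cite{CS,vSZ}. If that game has several equilibria, the leader may plan for the one she likes most or for the one she likes least. This gives the \emph{Optimistic} and the \emph{Pessimistic Stackelberg Equilibrium} (OSE and PSE).

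\subsection{State of the Art on Computing Optimal Commitments}

In normal-form games with one follower, both problems reduce to linear programming~\cite{CS,vSZ}. With two followers playing a pure \emph{Nash Equilibrium} (NE), the pessimistic problem is already \NP-hard~\cite{CGM}. Efficient algorithms for many followers therefore require structure. Congestion games are a natural candidate, since every sequence of improving moves in such a game ends in a pure NE~\cite{Ros}.

\subsection{Leadership in Congestion Games}

Castiglioni, Marchesi, Gatti, and Coniglio~\cite{CMGC}, extending~\cite{MCoG}, studied leadership in \emph{singleton} congestion games, where every player selects one resource. For arbitrary action spaces, they proved that OSEs and PSEs are \NP-hard to compute and to approximate, even with monotonic costs. For nonmonotonic costs, they proved the same even with identical action spaces.

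For identical action spaces and monotonic costs, they gave a polynomial-time algorithm based on the optimality of pure commitments. In the pessimistic case, its correctness requires the followers' costs to be \emph{strictly} monotonic~\cite[Theorem~8]{CMGC}. Without this assumption, the leader may have to randomize~\cite[Proposition~3]{CMGC}.

Marchesi, Castiglioni, and Gatti~\cite{MCG} considered followers divided into $T$ \emph{classes}, each with its own action space. They computed an optimal \emph{pure} commitment in time $(nr)^{O(T)}$, where $n$ and $r$ are the numbers of players and resources. They also proved that finding an OSE with mixed commitments is \NP-hard for $T=4$ and monotonic costs.

To our knowledge, four questions on monotonic costs remained open: the complexity for two and three classes, the approximability for fixed $T\ge2$, the exact complexity of the general pessimistic problem, and the pessimistic problem for one class without strictness.

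\subsection{Original Contributions}

We answer all four questions. Table~\ref{tab} shows the resulting classification.

\begin{table}[ht]
\centering
\caption{Mixed commitments under weakly monotonic costs. ``Inapproximable'' means that no polynomial factor is achievable in polynomial time unless $\Poly=\NP$. Completeness refers to the decision problems of Section~\ref{sec:prelim}.}
\label{tab}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c}
Classes & Optimistic & Pessimistic\\ \hline\hline
$T=1$ & \Poly~\cite{CMGC} & \Poly\ (Theorem~\ref{thm:one})\\ \hline
fixed $T\ge2$ & \NP-complete (Theorem~\ref{thm:opt2}) & \NP-complete (Theorem~\ref{thm:pes2})\\
 & FPTAS (Theorem~\ref{thm:fptas}) & inapproximable (Theorem~\ref{thm:pes2})\\ \hline
unbounded $T$ & \NP-complete (hardness in~\cite{CMGC}) & \Sig-complete (Theorem~\ref{thm:sigma})\\
 & inapproximable~\cite{CMGC} & \Sig-hard to approximate (Theorem~\ref{thm:sigma})
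\end{tabular}
\end{table}

Exact tractability ends at one class. The optimistic problem is already hard in games that are symmetric except for one resource, which some followers cannot use.

The fully polynomial-time approximation scheme (FPTAS) rests on a structural fact: in the optimistic case, the constraint that the leader's probabilities sum to one can be relaxed to an inequality. This turns the problem into a family of knapsack problems. We also prove that the factor $(nr)^{O(T)}$ in the running time is optimal under the Exponential Time Hypothesis (Theorem~\ref{thm:eth}).

\subsection{Structure of the Work}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:sigma} treats unboundedly many classes, and Section~\ref{sec:two} proves the hardness results for two classes. Section~\ref{sec:alg} presents the algorithms, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

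We use the model of~\cite{CMGC,MCG}, writing $f_i$, $g_i$, and $p$ for their $c_{i,f}$, $c_{i,\ell}$, and $\sigma_\ell$.

\begin{definition}
A \emph{Stackelberg Singleton Congestion Game} (SSCG) $\Gamma$ has a set $R$ of $r$ resources, a leader with action space $A_\ell\subseteq R$, and $m=n-1\ge1$ followers. In a \emph{$T$-class} SSCG, the followers are partitioned into at most $T$ classes, and the $n_t\ge1$ followers of class $t$ have action space $A_t\subseteq R$. All action spaces are nonempty. When $x$ players select resource $i$, it costs $f_i(x)$ to a follower and $g_i(x)$ to the leader.
\end{definition}

\emph{Throughout the paper, all costs are nonnegative rationals and are weakly monotonic, i.e., nondecreasing in $x$.} They are listed in binary for $1\le x\le n$, and $|\Gamma|$ is the size of the input. The value $f_i(n+1)$ does not affect the game; we may fix it to any number not smaller than $f_i(n)$. We write $e_i$ for the $i$-th unit vector and $z^+=\max\{z,0\}$.

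A \emph{commitment} is a probability vector $p\in[0,1]^R$ supported on $A_\ell$. For any $q\in[0,1]^R$, let
\[
f_i^q(x)=(1-q_i)f_i(x)+q_if_i(x+1).
\]
This is nondecreasing in both $x$ and $q_i$. Given a followers' action profile $a$, the \emph{load} $\nu_i$ is the number of followers on $i$. Under $q$, these followers \emph{pay} $f_i^q(\nu_i)$, and the \emph{entry cost} of $i$ is $f_i^q(\nu_i+1)$. A follower has an \emph{improving move} if another resource in her action space has an entry cost below what she pays. The profile is an \emph{NE for $q$} if nobody has an improving move.

Equivalently, $a$ is an NE for $q$ if and only if there are \emph{levels} $\lambda_1,\dots,\lambda_T$ such that
\begin{equation}\label{eq:levels}
f_i^q(\nu_i)\le\lambda_t\ \text{ if class $t$ uses $i$},\qquad
f_i^q(\nu_i+1)\ge\lambda_t\ \text{ if } i\in A_t .
\end{equation}
Sufficiency is immediate. For necessity, take as $\lambda_t$ the largest payment in class $t$ and use monotonicity.

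\begin{definition}
The leader's cost in $(p,a)$ is $\sum_ip_ig_i(\nu_i+1)$. Let $\Co(p)$ and $\Cp(p)$ be its minimum and its maximum over the NEs for $p$. The \emph{optimistic value} is $\min_p\Co(p)$ and the \emph{pessimistic value} is $\inf_p\Cp(p)$. An OSE (respectively, PSE) is a commitment attaining the value, together with an NE attaining $\Co$ (respectively, $\Cp$).
\end{definition}

An OSE always exists, since the commitments for which a given profile is an NE form a polytope. The optimistic (pessimistic) \emph{decision problem} asks, for a given rational $\kappa$, whether some commitment has $\Co(p)\le\kappa$ (respectively, $\Cp(p)\le\kappa$).

The following is a version of the dynamic programs in~\cite{Ieong,MCG}.

\begin{proposition}\label{prop:dp}
Given $p$, NEs attaining $\Co(p)$ and $\Cp(p)$ can be found in time $(nr)^{O(T)}$ times a polynomial in the sizes of $\Gamma$ and $p$.
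\end{proposition}
\begin{proof}
Enumerate the at most $(nr)^T$ level vectors whose entries have the form $f_i^p(x)$. An \emph{option} for resource $i$ specifies how many followers of each class use $i$, this number being zero if $i\notin A_t$. For fixed levels, the conditions~\eqref{eq:levels} on $i$ and the term $p_ig_i(\nu_i+1)$ depend only on the option for $i$. Process the resources one by one, keeping as state the number of followers of each class placed so far.
\end{proof}

\begin{proposition}\label{prop:member}
The optimistic decision problem is in \NP. The pessimistic one is in \Sig, and it is in \NP\ for fixed $T$.
\end{proposition}
\begin{proof}
In the optimistic case, guess $a$ and solve a linear program in $p$.

Suppose now that $\Cp(p)\le\kappa$. Let $Q$ be the set of commitments $p'$ such that every difference $f_i^{p'}(x)-f_j^{p'}(y)$ has the same sign as at $p$, and the leader's cost in $(p',a)$ is at most $\kappa$ for every NE $a$ for $p$. Then $p\in Q$. All points of $Q$ have the same NEs, so $\Cp\le\kappa$ on $Q$.

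Require every strict inequality defining $Q$ to hold with slack at least $\eta$, where $\eta\in[0,1]$ is a new variable. This gives a polytope in which each constraint has polynomial size. A vertex maximizing $\eta$ has $\eta>0$ and polynomial size~\cite[Theorem~10.2]{Sch}. Hence a suitable $p'$ can be guessed. Checking $\Cp(p')\le\kappa$ is in $\mathsf{coNP}$, and it is in \Poly\ for fixed $T$ by Proposition~\ref{prop:dp}.
\end{proof}

\section{SSCGs \Sig-Completeness and Inapproximability}\label{sec:sigma}

We strengthen the \NP-hardness result of~\cite[Theorem~2]{CMGC}. The reduction is from the following \Sig-complete problem~\cite{Sto,Wra}.

\begin{definition}[$\exists\forall$-UNSAT]
Given a 3-CNF formula $\phi(X,Y)$, is there an assignment $\tau$ to $X$ such that $\phi(\tau,Y)$ is unsatisfiable?
\end{definition}

\begin{theorem}\label{thm:sigma}
The pessimistic decision problem is \Sig-complete. For every $0<\epsilon<1$, it is \Sig-hard to distinguish SSCGs with a commitment satisfying $\Cp(p)\le\epsilon$ from SSCGs with pessimistic value at least $1$. This holds even if every follower has two actions, all costs are strictly monotonic, and $g_i=f_i$ for all $i$.
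\end{theorem}

\begin{proof}
Membership is given by Proposition~\ref{prop:member}. Let $k=|X|$, and let $K$ be $k$ plus the number of clauses.

We start from the usual reduction to independent set. The graph $G$ has a vertex for each occurrence of a literal, and two more vertices $u_x,u_{\bar x}$ for each $x\in X$. Every vertex is labeled by its literal. Two vertices are adjacent if they are occurrences in the same clause or have complementary labels. The vertices split into $K$ cliques, so no independent set has more than $K$ vertices. Moreover, $\phi(\tau,Y)$ is satisfiable if and only if there is an independent set of size $K$ containing no vertex $u_l$ with $l$ false under $\tau$.

\textbf{Mapping.} Let $\delta=\epsilon/(6k+10)$. The resources are the vertices and edges of $G$, two resources $z_x,w_x$ for each $x\in X$, and two resources $h,s$. We set $A_\ell=\{s\}\cup\{z_x\mid x\in X\}$. The followers, listed by their action spaces, are:
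\begin{itemize}
\item $\{e,v\}$ and $\{e,v'\}$ for each edge $e=vv'$;
\item two \emph{twins} $\{z_x,w_x\}$, one follower $\{z_x,u_x\}$, and one follower $\{w_x,u_{\bar x}\}$ for each $x\in X$;
\item a \emph{watcher} $\{v,h\}$ for each vertex $v$;
\item one follower $\{h,s\}$.
\end{itemize}
The followers who can use a vertex $v$, other than its watcher, are its \emph{feeders}. Let $d(v)$ be their number. We call $v$ \emph{saturated} if all its feeders select it.

Let $f_s(1)=\delta$, and let $f_s$ equal $3/2$ at larger congestion. Every other resource has its base cost up to its capacity, and cost $2$ above it:
\begin{center}
\begin{tabular}{c|ccccc}
\hline
resource & $e$ & $z_x$ & $w_x$ & $v$ & $h$\\ \hline
capacity & $1$ & $2$ & $2$ & $d(v)$ & $K$\\
base cost & $1$ & $1$ & $1+\delta$ & $1+3\delta$ & $1+4\delta$
\end{tabular}
\end{center}
We set $g_i=f_i$ for all $i$. Note that $f_{z_x}^p(1)=1$ and $f_{z_x}^p(2)=1+p_{z_x}$.

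\textbf{If.} Suppose $\phi(\tau,Y)$ is unsatisfiable. Let $p_{z_x}=0$ if $x$ is true and $p_{z_x}=2\delta$ if $x$ is false, and put the remaining probability on $s$. We claim that no NE has a follower on $s$.

Such a follower would pay at least $\frac32(1-2k\delta)\ge1+5\delta$. Hence at least $K$ watchers are on $h$. Each of them pays at least $1+4\delta$, so her vertex is saturated. Adjacent vertices cannot both be saturated, since the edge between them would be empty and have entry cost $1$. Furthermore, no $u_l$ with $l$ false is saturated:
\begin{itemize}
\item Let $x$ be false and $u_x$ saturated. Follower $\{z_x,u_x\}$ pays at least $1+3\delta$, so both twins are on $z_x$. They pay $1+2\delta$, while the entry cost of $w_x$ is $1+\delta$.
\item Let $x$ be true and $u_{\bar x}$ saturated. Follower $\{w_x,u_{\bar x}\}$ pays at least $1+3\delta$, so both twins are on $w_x$. They pay $1+\delta$, while the entry cost of $z_x$ is $1$.
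\end{itemize}
In both cases a twin would have an improving move. Thus the saturated vertices show that $\phi(\tau,Y)$ is satisfiable, a contradiction. The claim follows, and $\Cp(p)\le\delta+4k\delta\le\epsilon-\delta$.

\textbf{Only if.} Suppose $\phi(\tau,Y)$ is satisfiable for every $\tau$, and let $p$ be any commitment. Let $\tau(x)$ be true if and only if $f^p_{z_x}(2)\le f_{w_x}(2)$. Take an independent set $I$ of size $K$ containing no $u_l$ with $l$ false, and place the followers as follows.
\begin{itemize}
\item If $x$ is true, the twins select $z_x$, follower $\{z_x,u_x\}$ selects $u_x$, and follower $\{w_x,u_{\bar x}\}$ selects $w_x$. If $x$ is false, they select $w_x$, $z_x$, and $u_{\bar x}$, respectively.
\item For each edge $e$, one of its two followers selects $e$ and the other selects her vertex. If $e$ has an endpoint in $I$, that endpoint is the selected vertex.
\item The watchers of $I$ select $h$, the other watchers select their vertices, and $\{h,s\}$ selects $s$.
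\end{itemize}
The saturated vertices form an independent set containing $I$, so they are exactly $I$. Therefore no load exceeds its capacity.

The twins have no improving move, by the definition of $\tau$. Every other follower either uses the resource with the lower base cost among her two, or pays at most $3/2$ and faces an entry cost of $2$. In the former case she pays the base cost. So the profile is an NE. In it, every action of the leader costs at least $1$, and $\Cp(p)\ge1$.

\textbf{Strict monotonicity.} Add $\delta x/(2n)$ to every cost at congestion $x$. Each cost grows by at most $\delta/2$. All the comparisons above have slack at least $\delta$, except those of the twins in the second part. Those compare $f^p_{z_x}(2)$ with $f_{w_x}(2)$, and they still hold when $\tau$ is defined from the new costs.
\end{proof}

The numbers $n$ and $r$ do not depend on $\epsilon$, so we may take $\epsilon=2^{-(n+r)}$. Since one query to an \NP\ oracle decides whether $\Cp(p)\ge1$, we obtain the following.

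\begin{corollary}
Unless the polynomial hierarchy collapses, no polynomial-time algorithm with an \NP\ oracle finds a commitment whose pessimistic cost is within a polynomial factor of the pessimistic value.
\end{corollary}

Under the same assumption, the polynomial-size mixed-integer linear formulations for OSEs in~\cite{CMGC,MCG} have no efficiently constructible counterpart for PSEs in general SSCGs.

\section{Two-Class SSCGs NP-Completeness and Inapproximability}\label{sec:two}

As in~\cite{CMGC,MCG}, both reductions represent integers by thresholds on the leader's probabilities. We write $w(S)=\sum_{i\in S}w_i$.

\subsection{Computational Complexity of Finding an OSE with Two Classes}

We use the following \NP-complete problem~\cite{GJ,CMGC}.

\begin{definition}[$K$-PARTITION]
Given positive integers $w_1,\dots,w_k$ with sum $2B$, where $B$ is an integer, and an integer $1\le K\le k$, is there a set $S$ with $|S|=K$ and $w(S)=B$?
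\end{definition}

\begin{theorem}\label{thm:opt2}
The optimistic decision problem is \NP-complete for two classes, even if $A_\ell=A_1=R$ and $A_2$ contains all the resources but one.
\end{theorem}

\begin{proof}
Membership is given by Proposition~\ref{prop:member}.

\textbf{Mapping.} Let $R=\{s,d,z_1,\dots,z_k\}$ and $A_\ell=R$. Class~1 has $K$ followers and $A_1=R$. Class~2 has $2k$ followers and $A_2=R\setminus\{s\}$. Let $\delta=1/(5kB^2)$ and $\kappa=\delta(4BK-B)<1$. The costs are:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc|cc|cc}
\hline
$x$ & $f_{z_i}$ & $g_{z_i}$ & $f_s$ & $g_s$ & $f_d$ & $g_d$\\ \hline
$1$ & $1-\delta(B+\frac12)$ & $(4B-w_i)/w_i$ & $0$ & $0$ & $2$ & $1$\\
$2$ & $1+\frac\delta2$ & $(4B-w_i)/w_i$ & $1$ & $1$ & $2$ & $1$\\
$\ge3$ & $1+\frac\delta2+\frac{1-\delta/2}{\delta w_i}$ & $(4B-w_i)/w_i$ & $1$ & $1$ & $2$ & $1$
\end{tabular}
\end{center}
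We have $g_{z_i}\ge1$, $f_{z_i}(3)>2$, and $f_s^p(1)=p_s$. Also, $f_{z_i}^p(2)\ge2$ if and only if $p_{z_i}\ge\delta w_i$.

\textbf{If.} Given a solution $S$, let $p_{z_i}=\delta w_i$ for $i\in S$ and $p_s=1-\delta B$. Place one follower of class~1 on each $z_i$ with $i\in S$. Place two followers of class~2 on every other $z_i$, and the remaining $2K$ on $d$. Nobody pays more than $2$, and every resource other than $s$ has entry cost at least $2$. A follower of class~1 pays
\[
1-\delta\left(B+\tfrac12\right)+\delta^2w_i(B+1)\le1-\delta B=p_s,
\]
because $\delta B(B+1)\le\frac12$. So the profile is an NE, and the leader's cost is $\sum_{i\in S}\delta(4B-w_i)=\kappa$.

\textbf{Only if.} Let $a$ be an NE for $p$ with leader's cost at most $\kappa$. As $\kappa<1$, no follower is on $s$. Thus each follower of class~1 pays at most $p_s\le1$, so she is alone on some $z_i$. Let $S$ be the set of these $K$ indices.

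Because of $d$, nobody pays more than $2$, so every $z_i$ has load at most two. Hence some follower of class~2 is on $d$. She has no improving move, so $p_{z_i}\ge\delta w_i$ for all $i\in S$. The equilibrium condition for class~1 now gives
\[
1-\delta\left(B+\tfrac12\right)\le p_s\le1-\delta w(S),
\]
so $w(S)\le B$. The leader's cost is at least $\delta(4BK-w(S))$, so $w(S)\ge B$.
\end{proof}

\subsection{Computational Complexity of Finding a PSE with Two Classes}

We reduce from SUBSET SUM~\cite{GJ}: given positive integers $w_1,\dots,w_k$ and $B$, is there a set $S$ with $w(S)=B$? We may assume $w_i\le B/4$ for all $i$. To enforce this, add four items of size $M=1+\sum_iw_i$ and increase $B$ by $4M$.

\begin{theorem}\label{thm:pes2}
The pessimistic decision problem is \NP-complete for every fixed $T\ge2$. For every $0<\epsilon<1$, it is \NP-hard to distinguish two-class SSCGs with a commitment satisfying $\Cp(p)\le\epsilon$ from those with pessimistic value at least $1$. No polynomial approximation factor is achievable in polynomial time unless $\Poly=\NP$.
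\end{theorem}

\begin{proof}
Membership is given by Proposition~\ref{prop:member}.

\textbf{Mapping.} Let
\[
H=\frac{8kB}{\epsilon},\qquad t_i=\frac{w_i-\frac1{2k}}{B},\qquad t_i'=\frac{w_i+\frac1{2k}}{B},
\]
so that $\frac1{2B}\le t_i<t_i'\le\frac12$. The resources are the \emph{items} $1,\dots,k$ and $o,y,z,d$.
\begin{itemize}
\item Class~1 has $4k$ followers and $A_1=\{1,\dots,k,o,y,z\}$.
\item Class~2 has $5k+1$ followers and $A_2=\{y,z,d\}$.
\item $A_\ell=\{1,\dots,k,z\}$.
\end{itemize}
The costs of the items are on the left. For the followers, each resource on the right has its base cost up to its capacity, and cost $H$ above it.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccc}
\hline
$x$ & $1$ & $2$ & $3$ & $\ge4$\\ \hline
$f_i$ & $2-\frac1{1-t_i'}$ & $2$ & $2+\frac1{t_i}$ & $H$\\
$g_i$ & $0$ & $0$ & $2B$ & $2B$
\end{tabular}
\qquad
\begin{tabular}{c|cccc}
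\hline
resource & $o$ & $y$ & $z$ & $d$\\ \hline
capacity & $k$ & $3k+1$ & $2k$ & $2k$\\
base cost & $3$ & $1$ & $0$ & $1$
\end{tabular}
\end{center}
Finally, $g_z(x)=2B$ for $x\le3k+1$ and $g_z(x)=H$ otherwise. All costs are nonnegative and monotonic, and
\[
f_i^p(1)<1\iff p_i<t_i',\qquad f_i^p(2)=2+\frac{p_i}{t_i},\qquad f_z^p(2k)=Hp_z .
\]

\textbf{If.} Given $S$ with $w(S)=B$, let $p_z=2/H$ and $p_i=(1-2/H)w_i/B$ for $i\in S$. Then $t_i<p_i<t_i'$ for $i\in S$. Hence $f_i^p(1)<1$ for all items, $f_i^p(2)>3$ for $i\in S$, and $f_z^p(2k)=2$. Consider any NE for $p$.

\emph{No follower of class~1 pays more than $3$.} Otherwise, all entry costs in $A_1$ exceed $3$. Then $\nu_i\ge1$ for all items, $\nu_o\ge k$, $\nu_y\ge3k+1$, and $\nu_z\ge2k$. One of these bounds is strict, because someone pays more than $3$. So these resources hold at least $7k+2$ of the $9k+1$ followers, and $\nu_d\le2k-1$. The entry cost of $d$ is then $1$, so every follower of class~2 pays at most $1$. None of them is on $z$, and at most $3k+1$ are on $y$. Thus class~2 has at most $5k$ followers, a contradiction.

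\emph{We have $\nu_z\le3k$.} Otherwise, the followers on $z$ pay $H$, so they all belong to class~2. They have no improving move, so $\nu_d\ge2k$ and $\nu_y\ge3k+1$. Resources $z$ and $d$ hold all of class~2, so the followers on $y$ belong to class~1. They pay at least $1$, so no item is empty. Thus class~1 has at least $4k+1$ followers, a contradiction.

By the first claim, every item of $S$ has load at most one. Together with the second claim, this gives $\Cp(p)=2Bp_z\le\epsilon$.

\textbf{Only if.} Suppose $\Cp(p)<1$, and let $S$ be the set of items with $p_i\ge t_i$. We test $p$ against three profiles. In each of them, $y$ and $z$ have entry cost $H$.

\emph{(i) $p_z>1/H$.} Suppose not. Place three followers of class~1 on each item and $k$ on $o$. Place $3k+1$ followers of class~2 on $y$ and $2k$ on $z$. All entry costs in $A_1$ equal $H$. The followers of class~2 pay at most $1$, which is the entry cost of $d$. This is an NE with leader's cost $2B$, a contradiction.

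\emph{(ii) $p_i<t_i'$ for all items.} Suppose not, and let item $j$ maximize $f_j^p(1)$. Then $1\le f_j^p(1)\le2$. Place $3k+1$ followers of class~1 on $y$ and one on each item other than $j$. Place $3k+1$ followers of class~2 on $z$ and $2k$ on $d$. Conditions~\eqref{eq:levels} hold with $\lambda_1=f_j^p(1)$ and $\lambda_2=H$. The leader's cost is at least $Hp_z>1$, a contradiction.

\emph{(iii) $\sum_{i\in S}p_i>1-\frac1{2B}$.} Place $2k$ followers of class~1 on $y$, one on each item of $S$, two on every other item, and $|S|$ on $o$. Place $k+1$ followers of class~2 on $y$, $2k$ on $z$, and $2k$ on $d$. Conditions~\eqref{eq:levels} hold with $\lambda_1=3$ and $\lambda_2=H$. The leader's cost is $2B(1-\sum_{i\in S}p_i)$, which must be below $1$.

Combining the definition of $S$ with (ii) and (iii), we get
\[
\frac{w(S)-\frac12}{B}\le\sum_{i\in S}p_i\le1
\qquad\text{and}\qquad
1-\frac1{2B}<\sum_{i\in S}p_i\le\frac{w(S)+\frac12}{B}.
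\]
Since $w(S)$ is an integer, $w(S)=B$.

For the last statement, take $\epsilon=2^{-(n+r)}$ and evaluate the output of an approximation algorithm by Proposition~\ref{prop:dp}.
\end{proof}

\section{Polynomial-Time Algorithms for SSCGs with Few Classes}\label{sec:alg}

\subsection{Computing a PSE with One Class}

Let $T=1$, with $A_\ell$ arbitrary. Pure commitments can be far from optimal. For instance, take one follower and $r$ identical resources with $f_i\equiv1$, $g_i(1)=0$, and $g_i(2)=1$. Every pure commitment has pessimistic cost $1$, while the uniform commitment has cost $1/r$. We show that a single linear program captures all the benefit of randomizing.

We may assume $A_1=R$, by giving the resources outside $A_1$ a prohibitive followers' cost. We also take every $f_i(n+1)$ larger than all the listed costs.

A \emph{slot} is a pair $(i,x)$ with $i\in R$ and $1\le x\le n$. Its \emph{price} under $p$ is $f_i^p(x)$. It is \emph{occupied} if $x\le\nu_i$, and \emph{free} otherwise. By~\eqref{eq:levels}, a load vector is an NE if and only if no occupied slot has a higher price than a free one. Let $\lambda(p)$ be the $m$-th smallest price, counted with multiplicity. The NEs for $p$ are then the load vectors of total $m$ that occupy all slots priced below $\lambda(p)$ and none priced above it.

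Let $\lambda=\lambda(0)$ be this level in the absence of the leader. Let $\alpha_i$ and $\beta_i$ be the numbers of slots of $i$ with $f_i(x)<\lambda$ and $f_i(x)\le\lambda$, respectively. Define
\[
k=m-\sum_i\alpha_i\ge1,\qquad h_i=\beta_i-\alpha_i-1,\qquad \Phi=\{i\in A_\ell\mid h_i\ge1\}.
\]
The following facts are immediate from the definition of $f_i^p$.
\begin{itemize}
\item[(F1)] Under any $p$, resource $i$ has at most $\alpha_i$ slots priced below $\lambda$. It has exactly $\alpha_i$ if $p_i=0$, or if $i\in\Phi$ and $p_i<1$.
\item[(F2)] If $i\in\Phi$ and $p_i>0$, then $i$ has exactly $\alpha_i+h_i$ slots priced at most $\lambda$.
\end{itemize}

Let $P=\min_{i\in A_\ell}\Cp(e_i)$ be the cost of the best pure commitment. The next lemma analyzes the equality case of the chain of inequalities used in~\cite[Theorem~8]{CMGC}.

\begin{lemma}\label{lem:flat}
Let $\nu$ be an NE for a commitment $p$, and let $i$ satisfy $0<p_i<1$ and $g_i(\nu_i+1)<P$. Then $i\in\Phi$, $\sum_j\beta_j>m$, and $\lambda(p)=\lambda$.
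\end{lemma}
\begin{proof}
Since $\Cp(e_i)\ge P$, some NE $\hat\nu$ for $e_i$ has $\hat\nu_i>\nu_i$. Choose $j$ with $\hat\nu_j<\nu_j$. Monotonicity and the two equilibrium conditions give
\[
f_i^p(\nu_i+1)\le f_i(\nu_i+2)\le f_i(\hat\nu_i+1)\le f_j(\hat\nu_j+1)\le f_j^p(\nu_j)\le f_i^p(\nu_i+1).
\]
So all these terms have a common value $\mu$. As $p_i<1$, also $f_i(\nu_i+1)=\mu$. Under $p$, the NE $\nu$ has an occupied slot and a free slot of price $\mu$, so $\lambda(p)=\mu$.

Under $e_i$, the NE $\hat\nu$ also has an occupied slot and a free slot of price $\mu$. Now use the original prices $f$, and consider the $m+1$ slots occupied by $\hat\nu+e_i$. They all have price at most $\mu$, and all other slots have price at least $\mu$. Two of them, $(i,\nu_i+1)$ and $(i,\nu_i+2)$, have price exactly $\mu$. So at most $m-1$ slots are priced below $\mu$, and at least $m+1$ are priced at most $\mu$. It follows that $\mu=\lambda$, $\sum_j\beta_j>m$, and $i\in\Phi$.
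\end{proof}

For a commitment $p$ supported on $\Phi$, define
\[
V(p)=\max\Big\{\sum_{i\in\Phi}p_i\,g_i(\alpha_i+y_i+1)\ \Big|\ y_i\in\{0,\dots,h_i\},\ \sum_{i\in\Phi}y_i\le k\Big\}.
\]
If $\Phi\neq\emptyset$, number its elements $1,\dots,|\Phi|$. A minimizer $p^*$ of $V$ is obtained from the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\pi_{|\Phi|,k}\\
\text{s.t.}\quad&\pi_{i,c}\ge\pi_{i-1,c-y}+p_i\,g_i(\alpha_i+y+1)&& i\in\Phi,\ 0\le c\le k,\ 0\le y\le\min\{h_i,c\},\\
&\pi_{0,c}=0&&0\le c\le k,\\
&\textstyle\sum_{i\in\Phi}p_i=1,\quad p\ge0.
\end{aligned}
\end{equation}
Indeed, for fixed $p$, the least feasible $\pi$ is the table of the knapsack recursion that computes $V(p)$. The program has $O(rn)$ variables and $O(rn^2)$ constraints.

\begin{theorem}\label{thm:one}
Every one-class SSCG with weakly monotonic costs has a PSE, and one can be found in polynomial time. Its commitment can be chosen to be either pure or $p^*$.
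\end{theorem}
\begin{proof}
If $\Cp(p)\ge P$ for all $p$, the best pure commitment is optimal. Otherwise, let $p$ be any commitment with $\Cp(p)<P$. It is not pure. We prove $\Cp(p^*)\le V(p^*)\le\Cp(p)$, which shows that $p^*$ is optimal.

\emph{Step 1: $V(p^*)\le\Cp(p)$.} In every NE for $p$, some $i$ with $p_i>0$ has $g_i(\nu_i+1)<P$. By Lemma~\ref{lem:flat}, we have $\lambda(p)=\lambda$, $\sum_j\beta_j>m$, and $\rho=\sum_{i\in\Phi}p_i>0$. Let $p'$ be $p$ conditioned on $\Phi$. Let $y$ attain $V(p')$, with $y_i=0$ whenever $p_i'=0$.

Occupy all slots priced below $\lambda$ under $p$, and the next $y_i$ slots of each $i\in\Phi$. By (F1) and (F2), these are at most $m$ slots, all priced at most $\lambda$. Since $\lambda(p)=\lambda$, we can add slots of price $\lambda$ to obtain an NE $\nu$. It satisfies $\nu_i\ge\alpha_i+y_i$ whenever $p_i'>0$. By Lemma~\ref{lem:flat}, $g_j(\nu_j+1)\ge P$ for all $j\notin\Phi$ with $p_j>0$. Hence
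\[
\Cp(p)\ge\rho V(p')+(1-\rho)P .
\]
As $P>\Cp(p)$, we get $V(p^*)\le V(p')\le\Cp(p)$.

\emph{Step 2: $\Cp(p^*)\le V(p^*)$.} Let $i\in\Phi$. Under $e_i$, there are $\sum_j\beta_j-1\ge m$ slots priced at most $\lambda$. So the load of $i$ is at most $\alpha_i+h_i$ in every NE for $e_i$, and $P\le g_i(\alpha_i+h_i+1)$.

Let $S$ be the support of $p^*$. If $\sum_{i\in S}h_i\le k$, then choosing $y_i=h_i$ on $S$ gives $V(p^*)\ge P$, contrary to Step~1. So $\sum_{i\in S}h_i>k$. By (F1) and (F2), under $p^*$ fewer than $m$ slots are priced below $\lambda$, and more than $m$ are priced at most $\lambda$. Thus $\lambda(p^*)=\lambda$.

Let $\nu$ be an NE for $p^*$. Set $y_i=(\nu_i-\alpha_i)^+$ on $S$, and $y_i=0$ elsewhere. By (F2), $y_i\le h_i$. By (F1), $\nu_j\ge\alpha_j$ for every $j$ with $p_j^*<1$. Whether or not $p^*$ is pure, this gives $\sum_iy_i\le k$. So the leader's cost at $\nu$ is at most $V(p^*)$.

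The algorithm solves~\eqref{eq:lp} if $\Phi\ne\emptyset$, evaluates $p^*$ and all pure commitments by Proposition~\ref{prop:dp}, and returns the best.
\end{proof}

\subsection{An FPTAS for Computing an OSE with a Fixed Number of Classes}

We first show how to restore equilibrium without increasing the load of expensive resources. Chains of improving moves that pass a single unit of load along are a classical tool~\cite{Mil,HKP}. Here we order the moves around a threshold $\theta$. A profile is \emph{$\theta$-stable} if no follower paying more than $\theta$ has an improving move.

\begin{lemma}\label{lem:restore}
Let $a$, with loads $\nu$, be $\theta$-stable under $p$. There is an NE for $p$ whose loads satisfy $\nu_j'\le\nu_j$ for every $j$ with $f_j^p(\nu_j+1)\ge\theta$.
\end{lemma}
\begin{proof}
Suppose $a$ is not an NE. Then some follower paying at most $\theta$ has an improving move to a resource $k$, and $f_k^p(\nu_k+1)<\theta$. Perform this move, and let $\mu=\nu+e_k$. We maintain the following invariant.
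\begin{quote}
The loads are $\mu-e_v$ for some resource $v$. Every follower on a resource $i$ with $f_i^p(\mu_i)>\theta$ satisfies $f_i^p(\mu_i)\le f_j^p(\mu_j+1)$ for all $j$ in her action space.
\end{quote}
The invariant holds after the first move. Indeed, such a follower is not on $k$, so she has not moved, and she paid $f_i^p(\mu_i)>\theta$ in $a$. The inequality follows from the $\theta$-stability of $a$ and monotonicity.

Suppose the current profile is not $\theta$-stable. Then a follower on some $i$ pays more than $\theta$ and has an improving move. She pays at most $f_i^p(\mu_i)$, so by the invariant her destination must be $v$, and $f_v^p(\mu_v)<f_i^p(\mu_i)$. Let her move. The loads become $\mu-e_i$. The invariant is preserved, since the left-hand side of her inequality has decreased and the other inequalities are unchanged.

Every sequence of improving moves is finite~\cite{Ros}. So we reach a $\theta$-stable profile with loads at most $\nu+e_k$. Repeating the whole procedure, we reach an NE after finitely many rounds. A round raises a load from $x$ to $x+1$ only on a resource $k$ with $f_k^p(x+1)<\theta$. Hence a resource $j$ with $f_j^p(\nu_j+1)\ge\theta$ never exceeds its initial load.
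\end{proof}

As a first use, the lemma recovers the optimality of pure commitments for $T=1$~\cite[Theorem~7]{CMGC}, for any $A_\ell$. Assume $A_1=R$ as before. Given an OSE $(p,a)$, let $s$ minimize $g_s(\nu_s+1)$ over the support of $p$, and let $\theta=f_s^p(\nu_s+1)$. Under $e_s$, nobody pays more than $\theta$ in $a$, and the entry cost of $s$ is at least $\theta$. So $\Co(e_s)\le g_s(\nu_s+1)\le\Co(p)$.

With several classes, the leader may need probability on costly resources in order to deter entry into them. The following relaxation charges her only for the excess cost of this probability.

\begin{definition}
A \emph{relaxed solution} is a triple $(q,a,s)$, where $q\ge0$ is supported on $A_\ell$, $\sum_jq_j\le1$, $a$ is an NE for $q$, and $s\in A_\ell$. With $\gamma_j=g_j(\nu_j+1)$, its \emph{value} is
\[
\gamma_s+\sum_jq_j(\gamma_j-\gamma_s)^+ .
\]
\end{definition}

\begin{lemma}\label{lem:complete}
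From a relaxed solution, one can compute in polynomial time a commitment $p$ such that $\Co(p)$ is at most its value.
\end{lemma}
\begin{proof}
Let $\theta=f_s(\nu_s+1)$ and $J=\{j\ne s\mid f_j^q(\nu_j+1)\ge\theta\}$. Set $p_j=q_j$ for $j\in J$, $p_s=1-\sum_{j\in J}q_j\ge q_s$, and $p_j=0$ elsewhere.

We claim that $a$ is $\theta$-stable under $p$. Take a follower on $i$ who pays more than $\theta$. Since $f_s^p(\nu_s)\le\theta$, we have $i\ne s$, and so $p_i\le q_i$. For every other $j$ in her action space,
\[
\theta<f_i^p(\nu_i)\le f_i^q(\nu_i)\le f_j^q(\nu_j+1).
\]
Thus $j\in J\cup\{s\}$, so $p_j\ge q_j$ and $f_i^p(\nu_i)\le f_j^p(\nu_j+1)$. This proves the claim.

Every $j\in J\cup\{s\}$ has $f_j^p(\nu_j+1)\ge\theta$. By Lemma~\ref{lem:restore}, some NE for $p$ has loads at most $\nu_j$ on the whole support of $p$. Since the leader's costs are monotonic,
\[
\Co(p)\le\sum_jp_j\gamma_j=\gamma_s+\sum_{j\in J}q_j(\gamma_j-\gamma_s).\qedhere
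\]
\end{proof}

The levels in~\eqref{eq:levels} vary continuously with $q$. We next reduce them to a short list.

\begin{lemma}\label{lem:list}
In time $(nr)^{O(T)}\mathrm{poly}(|\Gamma|)$, one can compute a list $\Lambda$ of level vectors with the following property. Some relaxed solution whose value is at most the optimistic value satisfies~\eqref{eq:levels} with a vector of $\Lambda$.
\end{lemma}
\begin{proof}
Call a number \emph{basic} if it is one of the listed values $f_i(x)$. Call it \emph{derived from $\lambda'$} if it equals $(1-\xi)f_i(x)+\xi f_i(x+1)$ for some $i$ and $1\le x\le m$, where $f_i(x+1)<f_i(x+2)$ and $\xi$ is the unique solution of
\[
(1-\xi)f_i(x+1)+\xi f_i(x+2)=\lambda' .
\]
Let $\Lambda$ consist of the vectors whose entries can be ordered so that each is basic or derived from an earlier one. There are at most $T!\,(Tnr)^T$ of them, which is $(nr)^{O(T)}$ since we may assume $T\le n$. Each entry is obtained by at most $T$ affine maps with coefficients of polynomial size, so it has polynomial size.

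Take an OSE $(p,a)$, and let $s$ minimize $\gamma_s$ over the support of $p$. The vectors $q$ with $0\le q\le p$ for which $a$ is an NE form a nonempty polytope. Choose one minimizing $\sum_jq_j$. The value of $(q,a,s)$ is at most $\gamma_s+\sum_jp_j(\gamma_j-\gamma_s)$, which is the optimistic value.

Let $\lambda_t$ be the largest payment in class $t$ under $q$, say $\lambda_t=f_i^q(\nu_i)$. Suppose it is not basic. Then $0<q_i<1$ and $f_i(\nu_i)<f_i(\nu_i+1)$, so $\lambda_t<f_i^q(\nu_i+1)$. Decreasing $q_i$ preserves the first family of inequalities in~\eqref{eq:levels}. By minimality, every small decrease violates an inequality of the second family. Therefore $f_i(\nu_i+1)<f_i(\nu_i+2)$, and $f_i^q(\nu_i+1)=\lambda_{t'}$ for some class $t'$. So $\lambda_t$ is derived from $\lambda_{t'}>\lambda_t$. Ordering the levels decreasingly shows that they form a vector of $\Lambda$.
\end{proof}

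\begin{theorem}\label{thm:fptas}
Given a $T$-class SSCG and $\epsilon>0$, one can compute a commitment and an NE for it whose leader's cost is at most $1+\epsilon$ times the optimistic value, in time $(nr)^{O(T)}\,\mathrm{poly}(|\Gamma|,1/\epsilon)$.
\end{theorem}
\begin{proof}
Enumerate a level vector of $\Lambda$, a resource $s\in A_\ell$, and its load $\nu_s$. Let $\gamma=g_s(\nu_s+1)$.

Consider an option for resource $i$, as in Proposition~\ref{prop:dp}, with total load $x$. For $i=s$, we require $x=\nu_s$. The values $q_i\in[0,1]$ that satisfy~\eqref{eq:levels} on $i$, with $q_i=0$ if $i\notin A_\ell$, form a closed interval. Discard the option if this interval is empty. Otherwise, its \emph{weight} is the least point $\xi$ of the interval, and its \emph{charge} is $\xi\,(g_i(x+1)-\gamma)^+$.

A \emph{selection} picks one option per resource, so that $n_t$ followers of each class $t$ are placed and the total weight is at most $1$. Every selection gives a relaxed solution whose value is $\gamma$ plus the total charge. By Lemma~\ref{lem:list}, in some iteration the least total charge $Z$ is such that $\gamma+Z$ is at most the optimistic value.

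We approximate $Z$ by standard knapsack rounding~\cite{IK}. Enumerate the largest charge $c$ in an optimal selection, and discard the options with larger charge. If $c>0$, round every charge down to a multiple of $\epsilon c/r$. The total rounded charge then takes at most $r^2/\epsilon+1$ values. If $c=0$, it takes one value.

Process the resources one by one. The state consists of the number of followers placed from each class and the total rounded charge. For each state, store the least total weight, exactly. Among the final states that place all the followers with weight at most $1$, choose one of least rounded charge. For the correct $c$, the resulting selection has true charge at most $Z+\epsilon c\le(1+\epsilon)Z$.

Since $\gamma\ge0$, the best relaxed solution found has value at most $1+\epsilon$ times the optimistic value. Apply Lemma~\ref{lem:complete} to it, and then Proposition~\ref{prop:dp}. Every stored weight is a sum of at most $r$ rationals of polynomial size, so the running time is as claimed.
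\end{proof}

\subsection{On the Necessity of the Dependence on the Number of Classes}

The Exponential Time Hypothesis (ETH) states that, for some $c>0$, 3SAT on $D$ variables cannot be solved in time $O(2^{cD})$. In 1-IN-3 SAT, each clause must contain exactly one true literal. By the sparsification lemma~\cite{IPZ} and the standard linear-size reduction, ETH implies the same kind of bound for 1-IN-3 SAT with at most $D$ variables and at most $D$ clauses.

\begin{theorem}\label{thm:eth}
Under ETH, there is no function $F$ and no algorithm running in time $F(T)\,|\Gamma|^{o(T)}$ that distinguishes $T$-class SSCGs with optimistic value $0$ from those with optimistic value $1$. This holds even if the leader has one action.
\end{theorem}
\begin{proof}
Fix $k$ and an instance of 1-IN-3 SAT as above. We first group variables, following P\u{a}tra\c{s}cu and Williams~\cite{PW}. Split the variables into $k$ blocks and the clauses into $k$ blocks, each of size at most $\lceil D/k\rceil$. Let $N=2^{\lceil D/k\rceil}$ and $M=N^2$. Index the assignments to each variable block by $[N]=\{1,\dots,N\}$, allowing repetitions.

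For a clause block and an assignment to a variable block, write a base-4 number with one digit per clause. The digit counts the literals of that clause which the assignment makes true. Adding these numbers over the variable blocks creates no carries, and the sum must be $11\cdots1$. We write each such equation as two inequalities, replacing each number $\varphi$ by $M-\varphi$ in the second. The instance becomes a system
\[
\sum_{v=1}^k\varphi_{d,v}(j_v)\ge b_d\quad(d=1,\dots,2k),\qquad j\in[N]^k,
\]
with integers $b_d\ge0$ and functions $\varphi_{d,v}:[N]\to\{0,\dots,M\}$.

Give each $v$ two \emph{sides} $v^+,v^-$, and define the nonincreasing functions
\[
\psi_{d,v^+}(j)=\varphi_{d,v}(j)+M(N-j),\qquad\psi_{d,v^-}(j)=M(N-j).
\]
Then $\psi_{d,v^+}(j)+\psi_{d,v^-}(N+1-j)=\varphi_{d,v}(j)+M(N-1)$. Let $b_d'=b_d+kM(N-1)$. The system is solvable if and only if there are values $\lambda_\sigma\in[N]$, one for each side $\sigma$, such that
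\begin{equation}\label{eq:sides}
\lambda_{v^+}+\lambda_{v^-}\ge N+1\ \text{ for all }v,\qquad
\sum_\sigma\psi_{d,\sigma}(\lambda_\sigma)\ge b_d'\ \text{ for all }d .
\end{equation}
Here we use that, by monotonicity, the first inequalities can be made tight by lowering $\lambda_{v^-}$.

\textbf{Mapping.} For each pair $(d,\sigma)$, create $\psi_{d,\sigma}(1)$ resources called \emph{units}. Give them ranks in $[N]$ so that exactly $\psi_{d,\sigma}(j)$ of them have rank at least $j$. A unit costs $0$ at congestion one, its rank at congestion two, and $N+1$ above. Let $U$ be the total number of units, and let $L=2U+1$. The other resources are:
\begin{itemize}
\item $y_v$ for each $v$, with cost $0$ up to congestion $L(N-1)$ and cost $N+1$ above;
\item $o_\sigma$ for each side $\sigma$, with cost $\lceil x/L\rceil$ at congestion $x$;
\item $s$, with $f_s\equiv\frac12$, $g_s(1)=0$, and $g_s(x)=1$ for $x\ge2$.
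\end{itemize}
Each side $\sigma$ of $v$ is a class of $LN$ followers, who can use $y_v$, $o_\sigma$, and the units of $\sigma$. Each $d$ is a class of $b_d'$ followers, who can use $s$ and the units of $d$. Let $A_\ell=\{s\}$. The optimistic value is $0$ if some NE leaves $s$ without followers, and it is $1$ otherwise.

\textbf{If.} Take a solution of~\eqref{eq:sides} with the first inequalities tight. Call a unit of $\sigma$ \emph{high} if its rank is at least $\lambda_\sigma$. Place the followers of each class $d$ on distinct high units. Class $\sigma$ places one follower on each of its remaining high units, two on each of its other units, $L(N-\lambda_\sigma)$ on $y_v$, and the rest on $o_\sigma$. The load of $y_v$ is $L(N-1)$. The load of $o_\sigma$ lies between $L\lambda_\sigma-2U$ and $L\lambda_\sigma$, so its cost is $\lambda_\sigma$. Conditions~\eqref{eq:levels} hold with level $\lambda_\sigma$ for class $\sigma$ and level $0$ for class $d$.

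\textbf{Only if.} Take an NE with no follower on $s$. Because of $o_\sigma$, no follower of class $\sigma$ pays more than $N$. Hence the loads of $o_{v^+}$ and $o_{v^-}$ sum to at least $2LN-L(N-1)-2U>LN$. Let $\lambda_\sigma=\lceil\nu_{o_\sigma}/L\rceil\le N$. Then $\lambda_{v^+}+\lambda_{v^-}\ge N+1$. In particular $\lambda_\sigma\ge1$, and some follower of class $\sigma$ pays $\lambda_\sigma$.

Each follower of class $d$ pays at most $\frac12$, so she is alone on a unit of some side $\sigma$. The entry cost of this unit is its rank, which must be at least $\lambda_\sigma$. So~\eqref{eq:sides} holds.

The game has $T=4k$ classes and size $\mathrm{poly}(k)\,2^{O(D/k)}$, with an absolute constant in the exponent. Given any $c>0$, an algorithm as in the statement would solve the instance in time $O(2^{cD})$ for a large enough constant $k$. This contradicts ETH.
\end{proof}

Since the leader has one action, the theorem also shows that the exponent $O(T)$ of the algorithm for pure commitments in~\cite{MCG} is optimal under ETH.

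\section{Conclusions and Future Works}\label{sec:concl}

Under weakly monotonic costs, and assuming $\Poly\ne\NP$, optimal commitments can be computed in polynomial time for one class of followers and for no larger number of classes. This holds for both tie-breaking rules. Beyond one class, the two rules behave differently. For every fixed number of classes, the optimistic problem has an FPTAS, while the pessimistic one is inapproximable. For unboundedly many classes, they are complete for \NP\ and \Sig, respectively.

Our two-class reductions use numbers encoded in binary, and we do not know whether these problems are strongly \NP-hard. Our algorithms use the monotonicity of both the leader's and the followers' costs. The cases in which only one of the two is monotonic remain to be classified.

\begin{thebibliography}{99}

\bibitem{CMGC} M.~Castiglioni, A.~Marchesi, N.~Gatti, S.~Coniglio, Leadership in singleton congestion games: What is hard and what is easy, Artificial Intelligence 277 (2019). Statement numbers refer to the version of August 2018, arXiv:1808.10209.

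\bibitem{CGM} S.~Coniglio, N.~Gatti, A.~Marchesi, Pessimistic leader-follower equilibria with multiple followers, in: IJCAI, 2017, pp.~171--177.

\bibitem{CS} V.~Conitzer, T.~Sandholm, Computing the optimal strategy to commit to, in: EC, 2006, pp.~82--90.

\bibitem{GJ} M.~R. Garey, D.~S. Johnson, Computers and Intractability, Freeman, 1979.

\bibitem{HKP} T.~Harks, M.~Klimm, B.~Peis, Sensitivity analysis for convex separable optimization over integral polymatroids, arXiv:1611.05372.

\bibitem{IK} O.~H. Ibarra, C.~E. Kim, Fast approximation algorithms for the knapsack and sum of subset problems, Journal of the ACM 22 (1975) 463--468.

\bibitem{Ieong} S.~Ieong, R.~McGrew, E.~Nudelman, Y.~Shoham, Q.~Sun, Fast and compact: A simple class of congestion games, in: AAAI, 2005, pp.~489--494.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane, Which problems have strongly exponential complexity?, Journal of Computer and System Sciences 63 (2001) 512--530.

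\bibitem{MCG} A.~Marchesi, M.~Castiglioni, N.~Gatti, Leadership in congestion games: Multiple user classes and non-singleton actions, in: IJCAI, 2019, pp.~485--491. Extended version: arXiv:1905.13108.

\bibitem{MCoG} A.~Marchesi, S.~Coniglio, N.~Gatti, Leadership in singleton congestion games, in: IJCAI, 2018, pp.~447--453.

\bibitem{Mil} I.~Milchtaich, Congestion games with player-specific payoff functions, Games and Economic Behavior 13 (1996) 111--124.

\bibitem{PW} M.~P\u{a}tra\c{s}cu, R.~Williams, On the possibility of faster SAT algorithms, in: SODA, 2010, pp.~1065--1075.

\bibitem{Ros} R.~W. Rosenthal, A class of games possessing pure-strategy Nash equilibria, International Journal of Game Theory 2 (1973) 65--67.

\bibitem{Sch} A.~Schrijver, Theory of Linear and Integer Programming, Wiley, 1986.

\bibitem{Sto} L.~J. Stockmeyer, The polynomial-time hierarchy, Theoretical Computer Science 3 (1976) 1--22.

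\bibitem{vSZ} B.~von Stengel, S.~Zamir, Leadership games with convex strategy sets, Games and Economic Behavior 69 (2010) 446--457.

\bibitem{Wra} C.~Wrathall, Complete sets and the polynomial-time hierarchy, Theoretical Computer Science 3 (1976) 23--33.

\end{thebibliography}

\end{document}
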